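\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
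\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\km}{\operatorname{k}^{\rm M}}
\newcommand{\Hc}{\operatorname{H}}
\newcommand{\UIsom}{\underline{\Isom}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{An elementary reconstruction of function fields from mod-$\ell$ rational quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topaz proved that a function field of transcendence degree $\geq 5$ over an algebraically closed field is determined, up to inseparable extensions, by its mod-$\ell$ abelian-by-central Galois group and its rational quotients.
We give a short proof, valid in transcendence degree $\geq 2$, of both the reconstruction recipe and the statement about isomorphisms.
A residue computation with Steinberg relations locates the points of a rational subfield, and the field is then written down by generators and relations.
The proof uses no model theory, no norm residue theorem, and no theory of commuting pairs.
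\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

According to a program of {\sc Bogomolov} \cite{Bog91}, a function field of dimension at least two over an algebraically closed field should be visible in a two-step nilpotent quotient of its Galois group.
With pro-$\ell$ coefficients, and over the algebraic closure of a finite field, this was established by {\sc Bogomolov--Tschinkel} \cite{BT08}, \cite{BT11} and by {\sc Pop} \cite{Pop12b}.
{\sc Topaz} \cite{Top16} formulated the problem with coefficients in $\Z/\ell$.
He solved it in transcendence degree $\geq 5$ when the quotients coming from rational subfields are included in the data.
The purpose of this paper is to give an elementary proof of his theorem.

We keep the notation of \cite{Top16}.
Fix a prime $\ell$; homomorphisms of profinite groups are continuous and subgroups are closed.
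Let $K|k$ and $L|l$ be function fields, that is, finitely generated extensions, over algebraically closed fields.
Write $K^i$ for the perfect closure of $K$.
Its subfield $k$ consists of the elements having roots of all orders, so every isomorphism $K^i\to L^i$ carries $k$ onto $l$.
Let $\Isom^i_F(K,L)$ be the set of these isomorphisms, taken modulo powers of Frobenius in positive characteristic.
A {\bf rational subfield} of $K$ is a subfield $k(t)\neq k$ which is algebraically closed in $K$.

\subsection{Main Theorem (Galois variant)}

For a pro-$\ell$ group $\Gc$, put $\Gc^{(2)}=[\Gc,\Gc]\,\Gc^\ell$.
Put $\Gc^{(3)}=[\Gc,\Gc^{(2)}]\,\Gc^\ell$ for odd $\ell$, and $\Gc^{(3)}=[\Gc,\Gc^{(2)}]\,(\Gc^{(2)})^2$ for $\ell=2$.
Let $\Gc_K$ be the maximal pro-$\ell$ quotient of the absolute Galois group $G_K$, and set
\[ \Gc_K^a=\Gc_K/\Gc_K^{(2)},\qquad \Gc_K^c=\Gc_K/\Gc_K^{(3)}. \]
For $s,t\in\Gc_K^a$, the commutator $[s,t]=\tilde s^{-1}\tilde t^{-1}\tilde s\tilde t$ of lifts to $\Gc_K^c$ is well defined.
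These commutators generate a central subgroup $\Zf_K^0$.
An isomorphism $\varphi:\Gc_L^a\to\Gc_K^a$ is {\bf compatible with $[\bullet,\bullet]$} if some isomorphism $\Zf_L^0\to\Zf_K^0$ sends each $[s,t]$ to $[\varphi s,\varphi t]$.

When $\Char k\neq\ell$, the {\bf rational quotients} of $\Gc_K^a$ are the quotients $\Gc_K^a\twoheadrightarrow\Gc_{k(t)}^a$ given by rational subfields.
Let $\UIsom^c_{\rm rat}(\Gc_L^a,\Gc_K^a)$ be the set of isomorphisms which are compatible with $[\bullet,\bullet]$ and match the rational quotients bijectively, taken modulo multiplication by $(\Z/\ell)^\times$.

\begin{maintheorem}[Galois variant]
\label{thm:galois}
Assume that $\Char k\neq\ell$ and $\trdeg(K|k)\geq2$.
\begin{enumerate}
\item The extension $K^i|k$ can be constructed from $\Gc_K^c$ and the rational quotients of $\Gc_K^a$, by a group-theoretical recipe which is compatible with isomorphisms.
\item If some isomorphism $\Gc_L^a\to\Gc_K^a$ is compatible with $[\bullet,\bullet]$, then $\Char l\neq\ell$, and the natural map
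\[ \Isom^i_F(K,L)\longrightarrow\UIsom^c_{\rm rat}(\Gc_L^a,\Gc_K^a) \]
is bijective.
Consequently, $K^i|k\cong L^i|l$ exactly when some isomorphism $\Gc_L^c\to\Gc_K^c$ matches the rational quotients.
\end{enumerate}
\end{maintheorem}

\subsection{Main Theorem (Milnor variant)}

Write $\km_n(K)$ for the $n$-th Milnor K-group modulo $\ell$, so that $\km_1(K)=K^\times/\ell$.
A {\bf rational subgroup} of $\km_1(K)$ is the image of $k(t)^\times$ for a rational subfield $k(t)$.
Let $\UIsom^{\rm M}_{\rm rat}(\km_1(K),\km_1(L))$ be the set of isomorphisms $\km_1(K)\to\km_1(L)$ which induce an isomorphism $\km_2(K)\to\km_2(L)$ and match the rational subgroups bijectively, again modulo $(\Z/\ell)^\times$.

\begin{maintheorem}[Milnor variant]
\label{thm:milnor}
Assume that $\Char k,\Char l\neq\ell$ and $\trdeg(K|k)\geq2$.
\begin{enumerate}
\item The extension $K^i|k$ can be constructed from the product $\km_1(K)\otimes\km_1(K)\to\km_2(K)$ and the rational subgroups, by a recipe which is compatible with isomorphisms.
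\item The natural map $\Isom^i_F(K,L)\to\UIsom^{\rm M}_{\rm rat}(\km_1(K),\km_1(L))$ is bijective.
\end{enumerate}
\end{maintheorem}

In transcendence degree $\geq5$, these are Theorems A and B of \cite{Top16}.

\subsection{The known proofs}

The proof in \cite{Top16} recovers the lattice of relatively algebraically closed subfields of $K$, using the Voevodsky--Rost theorem.
It then applies the theorem of {\sc Evans--Hrushovski} \cite{EH91}, \cite{EH95} and {\sc Gismatullin} \cite{Gis08}, which rests on the group configuration theorem and is the source of the bound $5$.
The Galois variant is deduced by means of the Merkurjev--Suslin theorem.

A recent preprint of {\sc OpenAI} \cite{OAI26a}, building on the pro-$\ell$ preprint \cite{OAI26b}, proves Theorem \ref{thm:milnor}(2) in transcendence degree $\geq2$ \emph{without} assuming that rational subgroups are matched.
That result is stronger, and we do not reprove it; in particular, the range $\trdeg\geq2$ is not new.
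Its proof uses the valuation theory of alternating pairs, a density theorem of Pop for inertia, a bound on supports of divisors, and an incidence argument.
Much of this serves to find the one-dimensional subfields.
However, the points of those subfields are also found there by first recognizing the divisorial valuations of $K$, and so through the theory of alternating pairs.

\subsection{The strategy}

We recover neither the lattice of subfields nor the valuations of $K$.
Suppose that $x$, $y$ and $z=x+y$ generate distinct rational subfields, and let $f_a,g_b,h_c$ be the classes of $x-a$, $y-b$, $z-c$.
The Steinberg relation gives
\[ \{f_a-h_{a+b},\ g_b-h_{a+b}\}=0\qquad(a,b\in k). \]
Now take \emph{arbitrary} bases $f,g,h$ of three distinct rational subgroups which satisfy these relations.
If $f_a$ is ramified along a general fiber of the first subfield, then taking residues gives $g_b=h_{a+b}$ on that fiber, for all $b$.
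This cannot happen for two values of $a$ on the same fiber.
So, with finitely many exceptions, the basis $f$ labels the points of $\Pbb^1$, and the labels for $f$ and $g$ add up to the label for $h$.
Multiplication is treated in the same way.
This observation replaces the deep inputs of both known proofs.

Several of the accompanying ideas have earlier sources.
That Steinberg relations detect valuations is the theme of the theory of commuting pairs \cite{BT02}; the computation above is an easy instance, made possible by knowing the rational subgroups.
The closest precedent for the later steps is \cite{OAI26a} (see the outline in \S1.3 there).
It obtains rational subfields from quotients of local parameters, as in Lemma \ref{lem:blowup}.
It also uses one-variable slices of the transported addition law to align bijections of points, outside finite sets, with an isomorphism of constant fields; \S\ref{sec:constants} is a variant of that step.
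Our coordinates are, up to Frobenius, the general elements of {\sc Pop} \cite{Pop12a}.
The extension of partial operations in \S\ref{sec:field} is in the spirit of {\sc Weil} \cite{Wei55}, and the reduction to an automorphism preserving all rational subgroups follows \cite{Top16}.

\subsection{A guide through the paper}

\begin{enumerate}[leftmargin=*]
\item In \S\ref{sec:divisors} we construct the two kinds of divisors that we need: general fibers, and blow-ups of general points.
\item In \S\ref{sec:points} we carry out the residue computation. It uses only two properties of the relation $\{\xi,\eta\}=0$, which we take as axioms.
\item In \S\ref{sec:constants} we identify the labels with the elements of $k$.
\item In \S\ref{sec:field} we give the recipe for $K^i$ and prove the statement about isomorphisms.
\item In \S\ref{sec:proof-milnor} and \S\ref{sec:proof-galois} we check the two axioms for Milnor K-theory and for commutators. This proves Theorems \ref{thm:milnor} and \ref{thm:galois}.
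\end{enumerate}
Only textbook results are quoted.

\section{Rational Subfields and Divisors}
\label{sec:divisors}

Until the end of \S\ref{sec:field}, we assume that $\Char k\neq\ell$ and $d:=\trdeg(K|k)\geq2$.
Let $p$ be the characteristic exponent of $k$; the letter $q$ always denotes an element of $p^\Z$.
The field $K^i$ is the colimit of $K$ along Frobenius, which acts on $\km_n(K)$ by the unit $p^n$.
Hence $\km_n(K)=\km_n(K^i)$.
We write $V=\km_1(K)$ additively, and $[u]\in V$ is the class of $u\in(K^i)^\times$.

``Almost all'' means all but finitely many.
An {\bf almost-bijection} between infinite sets is a bijection between cofinite subsets.
Two almost-bijections are identified if they agree almost everywhere.

\subsection{General points}

Let $X$ be a smooth $k$-variety with function field $K$; by a point we mean a closed point.
An element of $K^i$ defines a $k$-valued function on a dense open subset of $X$, and is determined by that function.
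A statement holds for {\bf general} $P\in X$ if it holds on a dense open subset.
Finite purely inseparable morphisms are homeomorphisms, so these notions do not change when $K$ is replaced by another function field with the same perfect closure.
The following standard fact holds in every dimension.

\begin{fact}
\label{fact:dependence}
Let $u,x_1,\dots,x_r\in K^i$.
If, on a dense open subset of $X$, the value $u(P)$ depends only on $(x_1(P),\dots,x_r(P))$, then $u\in k(x_1,\dots,x_r)^i$.
\end{fact}
\begin{proof}
After taking $p$-power powers, all the functions lie in $K$.
The image of the open set under $(x_1,\dots,x_r,u)$ contains a dense open subset of its closure, on which forgetting $u$ is injective.
An injective dominant morphism of varieties induces a purely inseparable extension of function fields.
\end{proof}

A {\bf divisorial valuation} is a valuation $v$ of $K^i$ defined by a prime divisor on a smooth variety whose function field has perfect closure $K^i$.
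Its residue field $\kappa(v)$ is the perfect closure of a function field over $k$.
Its value group is $\Z[1/p]$, so it induces a linear form $v:V\to\Z/\ell$.
The kernel of this form consists of the classes of units, and reduction of units gives a linear map
\[ \ker v\longrightarrow\km_1(\kappa(v)),\qquad \eta\longmapsto\bar\eta. \]

\subsection{Coordinates}

Call $x\in K^i\smallsetminus k$ a {\bf coordinate} if $k(x)^i$ is algebraically closed in $K^i$.
Let $A_x\subset V$ be the image of $k(x)^\times$.
The finite purely inseparable extensions of $k(t)$ are of the form $k(t^q)$.
Hence the rational subfields of $K$ are the fields $K\cap k(x)^i$, and the rational subgroups are the groups $A_x$, as $x$ runs over the coordinates.
We call $x$ a coordinate {\bf of} $A_x$.
The map $\km_1(k(x))\to V$ is injective, so the classes $[x-\alpha]$, $\alpha\in k$, form a basis of $A_x$.
Write
\[ \ord_{x=\alpha}:A_x\longrightarrow\Z/\ell \]
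for the coefficient of $[x-\alpha]$.

Let $\Mc$ be the group of transformations $T\mapsto\mu(T^q)$ of $\Pbb^1(k)$, with $\mu\in\PGL_2(k)$ and $q\in p^\Z$.
The exponent $q$ defines a homomorphism $\Mc\to p^\Z$ with kernel $\PGL_2(k)$.
Distinct elements of $\Mc$ agree at only finitely many points.
The elements of $\Mc$ are exactly the $r\in k(T)^i$ with $k(r)^i=k(T)^i$.
By Fact \ref{fact:dependence}, they include every $r\in k(T)^i$ which is injective on a cofinite subset of $k$.

Thus two coordinates $x,y$ are algebraically dependent if and only if $y=\gamma(x)$ for some $\gamma\in\Mc$.
In that case $A_x=A_y$, and $\ord_{y=\gamma(\alpha)}$ is a nonzero multiple of $\ord_{x=\alpha}$ whenever $\gamma(\alpha)\neq\infty$.

\subsection{General fibers}

\begin{lemma}
\label{lem:fiber}
Let $x,y,z$ be coordinates, with $x$ algebraically independent of $y$ and also of $z$.
For general $P\in X$, there are a divisorial valuation $v$, trivial on $k(y)$ and on $k(z)$, and a linear form $w$ on $\km_1(\kappa(v))$, such that:
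\begin{enumerate}
\item $v(\xi)=\ord_{x=x(P)}(\xi)$ for $\xi\in A_x$.
\item $w(\bar\eta)=\ord_{y=y(P)}(\eta)$ for $\eta\in A_y$.
\item $w(\bar\zeta)=0$ for every $\zeta\in A_z$ with $\ord_{z=z(P)}(\zeta)=0$.
\end{enumerate}
In particular, algebraically independent coordinates have distinct rational subgroups.
\end{lemma}
\begin{proof}
Extend $x,y$ to a transcendence basis $\mathbf t$ of $K^i|k$.
Then $K^i$ is the perfect closure of a finite separable extension of $k(\mathbf t)$, and we may take $K$ to be this extension.
Choose $q$ with $z^q\in K$.
Shrink $X$ so that $\mathbf t:X\to\A^d$ is an \'etale morphism, and so that $(x,z^q):X\to\A^2$ is a morphism with fibers of dimension $\leq d-2$.

For $P\in X$, the hypersurface $x=x(P)$ is smooth.
Let $D$ be its component through $P$; neither $y$ nor $z$ is constant on $D$.
Let $v$ be the valuation of $D$, and let $w$ be the order of vanishing at $P$ of functions on $D$.
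Then $v(x-x(P))=1$ and $w(\bar y-y(P))=1$.
Every function $x-\alpha$, $y-\alpha$ or $z-\alpha$ that does not vanish at $P$ is a unit there.
This gives (1)--(3).
For the last assertion, take $z=y$: the form $v$ kills $A_y$ but not $A_x$.
\end{proof}

\subsection{Blow-ups}

Let $S\subset K^i$ be finite.
A pair $(v,t)$, consisting of a divisorial valuation and a $v$-unit, is {\bf generic for $S$} if the following conditions hold:
\begin{itemize}
\item Every nonzero element of $S$ is a $v$-unit with residue in $k$.
\item The residue $\bar t$ is not in $k$, and $k(\bar t)^i$ is algebraically closed in $\kappa(v)$.
\end{itemize}
We may always add $0$ and $1$ to $S$, and we often omit $v$ from the notation.

\begin{lemma}
\label{lem:blowup}
Every finite set $S\subset K^i$ has a generic pair $(v,t)$.
For any such pair:
\begin{enumerate}
\item If $r,s\in S$ and $r\neq0$, then $rt+s$ is a coordinate. It is algebraically independent of each nonconstant element of $S$.
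\item If $u\in S$ is not an $\ell$-th power in $K^i$, then $ut^\ell$ is a coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $P\in X$ at which the nonzero elements of $S$ are defined and nonzero, and let $u_1,\dots,u_d$ be regular parameters at $P$.
Let $v$ be the valuation of the exceptional divisor of the blow-up of $P$, and put $t=u_1/u_d$.
Since $\kappa(v)$ is the perfect closure of the rational function field in the residues of $u_1/u_d,\dots,u_{d-1}/u_d$, this pair is generic.

Let $x$ be $rt+s$ or $ut^\ell$, and let $F$ be the algebraic closure of $k(x)$ in $K^i$.
The residue $\bar x$ is a nonconstant element of $k(\bar t)$.
So $v$ is trivial on $k(x)$, hence on $F$, and reduction identifies $F$ with a field between $k(\bar x)^i$ and $k(\bar t)^i$.

In case (1) these two fields coincide, so $F=k(x)^i$.
A nonconstant element of $S$ has constant residue, so it does not lie in $F$.
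In case (2) we have $\bar x=\bar u\,\bar t^\ell$ with $\bar u\in k^\times$, so the two fields form an extension of prime degree $\ell$.
If $F$ corresponded to the larger one, then $x$, and hence $u$, would be an $\ell$-th power.
So again $F=k(x)^i$.
\end{proof}

\begin{lemma}
\label{lem:scalar}
A linear automorphism of $V$ which preserves every rational subgroup is a scalar.
\end{lemma}
\begin{proof}
We show that the line spanned by any $[u]\neq0$ is an intersection of two rational subgroups.
Every nonzero vector is then an eigenvector, and the lemma follows.

Choose $(v_1,t_1)$ generic for $\{u\}$, and then $(v,t)$ generic for $\{u,t_1\}$.
Subtract a constant from $t_1$ to arrange that $v(t_1)>0$; both pairs remain generic for $\{u\}$.
By Lemma \ref{lem:blowup}(2), $x=ut^\ell$ and $y=ut_1^\ell$ are coordinates, and $[x]=[y]=[u]$.

Consider reduction at $v$.
The class $[u]$ reduces to zero.
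So does $[y-\alpha]$ for $\alpha\neq0$, since $y-\alpha$ has residue $-\alpha$.
Thus all of $A_y$ reduces to zero.
On the other hand, the classes $[x-\alpha]$ with $\alpha\neq0$ reduce to the classes of $\bar u\,\bar t^\ell-\alpha$.
These are pairwise coprime separable polynomials in $\bar t$, so their classes are independent in $\km_1(k(\bar t))\subset\km_1(\kappa(v))$.
Hence $A_x\cap A_y$ is spanned by $[u]$.
\end{proof}

\section{Recovering the Points}
\label{sec:points}

A {\bf symbol relation} is a binary relation $\perp$ on $V$ with the following two properties:
\begin{enumerate}
\item[(S)] $[u]\perp[1-u]$ for all $u\in K^i\smallsetminus\{0,1\}$.
\item[(R)] If $\xi\perp\eta$, and $v$ is a divisorial valuation with $v(\xi)\neq0$ and $v(\eta)=0$, then $\bar\eta=0$.
\end{enumerate}
Fix such a relation.
By {\bf the datum} of $K$ we mean the vector space $V$, the relation $\perp$, and the set of rational subgroups.

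\subsection{Charts}

Let $I$ be an infinite field.
We consider bases $f=(f_a)_{a\in I}$ of rational subgroups, indexed by $I$.
Write $\spn f$ for the subgroup spanned by $f$, and $f_a^\vee:\spn f\to\Z/\ell$ for the coefficient of $f_a$.

Let $*$ be one of the operations $+$ and $\times$.
A triple $(f,g,h)$ of such bases is {\bf $*$-linked} if $\spn f$ differs from both $\spn g$ and $\spn h$, and if for all $a,b\in I^\times$ there is an $e\in\spn g+\spn h$ with
\[ f_a+e\ \perp\ g_b-h_{a*b}. \]
A {\bf chart} is a basis which is the first term of some linked triple.
Charts $f$ and $f'$ are {\bf equivalent} if $\spn f=\spn{f'}$, and $f_a^\vee$ is proportional to $(f'_a)^\vee$ for almost all $a$.
These definitions refer only to $I$ and the datum.

\begin{example}
\label{ex:standard}
Let $\sigma:I\to k$ be an isomorphism.
For a coordinate $x$, let $f^x$ be the basis $([x-\sigma a])_{a\in I}$ of $A_x$.
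Suppose that $x,y$ are algebraically independent coordinates and that $z=x*y$ is a coordinate.
Then $(f^x,f^y,f^z)$ is $*$-linked.
Indeed, $A_x$ differs from $A_y$ and $A_z$ by Lemma \ref{lem:fiber}.
For $\alpha,\beta\in k^\times$, apply (S) to the identity
\[ \frac{x-\alpha}{z-\alpha-\beta}+\frac{y-\beta}{z-\alpha-\beta}=1
\qquad\text{or}\qquad
\frac{(x-\alpha)\,y}{z-\alpha\beta}+\frac{\alpha\,(y-\beta)}{z-\alpha\beta}=1, \]
according as $z=x+y$ or $z=xy$.

Given a coordinate $x$, take $t$ generic for $\{x\}$.
By Lemma \ref{lem:blowup}(1), the triples $(f^x,f^t,f^{x*t})$ and $(f^t,f^x,f^{t*x})$ are $*$-linked for both operations.
So every $f^x$ is a chart, and it is the middle term of a $+$-linked and of a $\times$-linked triple of charts.
\end{example}

\subsection{Charts label points}

The next two propositions are the heart of the proof.

\begin{proposition}
\label{prop:points}
Let $f$ be a chart and let $x$ be a coordinate of $\spn f$.
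There is a unique almost-bijection $\lambda_f$ from $k$ to $I$ such that $\ord_{x=\alpha}$ is a nonzero multiple of $f^\vee_{\lambda_f(\alpha)}$ for almost all $\alpha\in k$.
\end{proposition}
\begin{proof}
Let $(f,g,h)$ be $*$-linked, and let $y,z$ be coordinates of $\spn g,\spn h$.
Each is algebraically independent of $x$, because $\spn g$ and $\spn h$ differ from $\spn f$.
Take a general point $P$ and the valuation $v$ of Lemma \ref{lem:fiber}.
Since $v$ kills $\spn g+\spn h$, property (R) shows that for $a\in I^\times$,
\begin{equation}
\label{eq:residue}
\ord_{x=x(P)}(f_a)\neq0\quad\Longrightarrow\quad \bar g_b=\bar h_{a*b}\ \text{ for all } b\in I^\times.
\end{equation}
If the left side held for two distinct elements $a,a'\in I^\times$, then the infinitely many classes $h_{a*b}-h_{a'*b}$ would all reduce to zero.
But the algebraic closure of $k(\bar z)^i$ in $\kappa(v)$ is a finite extension of $k(\bar z)^i$.
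By Kummer theory, reduction therefore has finite kernel on $A_z$.
So the left side holds for at most one $a\in I^\times$.

Almost every $\alpha\in k$ is of the form $x(P)$ with $P$ as above, and satisfies $\ord_{x=\alpha}(f_0)=0$.
For such $\alpha$, the nonzero form $\ord_{x=\alpha}$ is nonzero on exactly one basis vector $f_a$, and we put $\lambda_f(\alpha)=a$.
The forms $\ord_{x=\alpha}$ are pairwise non-proportional, so $\lambda_f$ is injective.
If $a$ is not in its image, then $f_a$ lies in the span of the finitely many $[x-\alpha]$ with $\alpha$ excluded.
As the $f_a$ are independent, there are only finitely many such $a$.
\end{proof}

The map $\lambda_f$ depends on $x$: replacing $x$ by $\gamma(x)$, with $\gamma\in\Mc$, replaces $\lambda_f$ by $\lambda_f\circ\gamma^{-1}$.
Hence the $I$-valued function
\[ \tilde f(P):=\lambda_f(x(P)), \]
defined for general $P\in X$, is independent of $x$.
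Equivalent charts give the same function.

\begin{proposition}
\label{prop:incidence}
If $(f,g,h)$ is a $*$-linked triple of charts, then $\tilde h(P)=\tilde f(P)*\tilde g(P)$ for general $P\in X$.
\end{proposition}
\begin{proof}
Keep the notation of the previous proof, and take $w$ from Lemma \ref{lem:fiber}.
For general $P$, the labels $a=\tilde f(P)$ and $b=\tilde g(P)$ are nonzero.
By \eqref{eq:residue} and Lemma \ref{lem:fiber}(2),
\[ w(\bar h_{a*b})=w(\bar g_b)=\ord_{y=y(P)}(g_b)\neq0. \]
Lemma \ref{lem:fiber}(3) now gives $\ord_{z=z(P)}(h_{a*b})\neq0$, which says that $\tilde h(P)=a*b$.
\end{proof}

\section{Recovering the Constants}
\label{sec:constants}

Let $\sigma:I\to k$ be an isomorphism.
A chart $f$ is {\bf $\sigma$-standard} if it is equivalent to one of the charts $f^x$ of Example \ref{ex:standard}.
This means that $\sigma\circ\tilde f=x$ at general points, for some coordinate $x$ of $\spn f$.
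We write $x=\sigma\tilde f$.

\begin{lemma}
\label{lem:slices}
Let $(f,g,h)$ be a $*$-linked triple of charts, and compute $\lambda_g$ using any coordinate $y$ of $\spn g$.
\begin{enumerate}
\item For a suitable coordinate of $\spn h$ and some $a_0\in I^\times$, one has $\lambda_h=a_0*\lambda_g$.
\item There are elements $\gamma_c\in\Mc$, defined for almost all $c\in I$, such that the equality
\[ \lambda_g(\gamma_c(\beta))=c*\lambda_g(\beta) \]
holds for almost all $\beta\in k$ once $c$ is fixed outside a finite set.
It also holds for almost all $c\in I$ once $\beta$ is fixed outside a finite set.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,z$ be coordinates of $\spn f,\spn h$.
By Proposition \ref{prop:incidence} and Fact \ref{fact:dependence}, we have $z=R(x,y)$ for some $R\in k(T_1,T_2)^i$.
The map $(x,y)$ is dominant, so there is a dense open set $\Omega\subset\A^2$ on which $R$ is defined, $\lambda_f(\alpha)\neq0$, and
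\[ \lambda_h(R(\alpha,\beta))=\lambda_f(\alpha)*\lambda_g(\beta). \]
For almost all $\alpha$, the set $\Omega$ contains almost all of the line $\{\alpha\}\times k$.
The function $R_\alpha=R(\alpha,\cdot)$ is then injective on a cofinite set, so $R_\alpha\in\Mc$.
Fix one such $\alpha_0$ and put $a_0=\lambda_f(\alpha_0)$.
Then $\lambda_h\circ R_{\alpha_0}=a_0*\lambda_g$, so (1) holds for the coordinate $R_{\alpha_0}^{-1}(z)$.

For (2), define $c$ by $a_0*c=\lambda_f(\alpha)$; this is an almost-bijection $\alpha\mapsto c$.
Put $\gamma_c=R_{\alpha_0}^{-1}\circ R_\alpha$.
If $(\alpha,\beta)\in\Omega$ and $R(\alpha,\beta)$ avoids a certain fixed finite set, then
\[ a_0*\lambda_g(\gamma_c(\beta))=\lambda_h(R(\alpha,\beta))=a_0*c*\lambda_g(\beta). \]
As $R$ is nonconstant, these conditions define a dense open subset of $\A^2$.
Such a subset contains almost all points of almost every vertical line, and likewise for horizontal lines.
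\end{proof}

\begin{proposition}
\label{prop:constants}
Let $I$ be algebraically closed, and let $g$ be a chart.
\begin{enumerate}
\item If $g$ is the middle term of a $+$-linked and of a $\times$-linked triple of charts, then $g$ is $\sigma$-standard for some isomorphism $\sigma:I\to k$.
\item If $g$ is $\sigma$-standard and $(f,g,h)$ is a linked triple of charts, then $h$ is $\sigma$-standard.
\end{enumerate}
\end{proposition}
\begin{proof}
\noindent\emph{Proof of (1):}
Choose a coordinate $y$ of $\spn g$.
Let $\Aff(I)$ be the group generated by the translations $\tau_c:b\mapsto b+c$ and the homotheties $m_c:b\mapsto cb$.
Consider those $\delta\in\Aff(I)$ for which $\lambda_g^{-1}\circ\delta\circ\lambda_g$ agrees almost everywhere with an element $\rho(\delta)$ of $\Mc$.
They form a subgroup.
By Lemma \ref{lem:slices}(2), it contains almost all $\tau_c$ and almost all $m_c$, so it is the whole group.
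We obtain an injective homomorphism
\[ \rho:\Aff(I)\longrightarrow\Mc, \]
and changing $y$ conjugates $\rho$.

The group $\Aff(I)$ is solvable.
It has no nontrivial finite quotient, since $I^\times$ is divisible and the translations are commutators.
So its image in $p^\Z$ is trivial, that is, $\rho$ takes values in $\PGL_2(k)$.
For the same reason, the Zariski closure of the image is connected.
A connected solvable linear algebraic group acting on a nonempty complete variety has a fixed point \cite[Theorem 10.4]{Bor91}.
After changing $y$, we may therefore assume that the image of $\rho$ fixes $\infty\in\Pbb^1(k)$, and so lies in $\Aff(k)$.

Being a commutator, $\rho(\tau_c)$ is now a translation $T\mapsto T+\sigma(c)$.
The map $\sigma:I\to k$ is additive and injective, and by rescaling $y$ we arrange that $\sigma(1)=1$.
Let $\nu(c)$ be the slope of $\rho(m_c)$.
The relation $m_c\tau_bm_c^{-1}=\tau_{cb}$ gives $\sigma(cb)=\nu(c)\sigma(b)$, and taking $b=1$ gives $\nu(c)=\sigma(c)$.
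Thus $\sigma$ is an embedding of fields.

Finally, apply the last assertion of Lemma \ref{lem:slices}(2) to the $+$-linked triple and the present $y$.
There is a $\beta\in k$ such that
\[ \lambda_g(\beta+\sigma(c))=c+\lambda_g(\beta)\qquad\text{for almost all }c\in I. \]
Since $\lambda_g$ is an almost-bijection, $\sigma(I)$ is cofinite in $k$, and hence equal to $k$.
The same equation shows that $\sigma\circ\lambda_g$ is a translation.
So $\sigma\circ\tilde g$ is $y$ plus a constant, which is a coordinate of $\spn g$.

\vskip 5pt
\noindent\emph{Proof of (2):}
Take $y=\sigma\tilde g$, so that $\sigma\circ\lambda_g$ is the identity.
With $z$ the coordinate from Lemma \ref{lem:slices}(1), we get $\sigma\circ\tilde h=\sigma(a_0)*z$.
This is a coordinate of $\spn h$.
\end{proof}

\section{Recovering the Field}
\label{sec:field}

\subsection{The recipe}
\label{subsec:recipe}

The following construction uses only the datum.
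\begin{enumerate}[leftmargin=*]
\item Choose an algebraically closed field $I$, and a chart $g^0$ indexed by $I$ which is the middle term of a $+$-linked and of a $\times$-linked triple of charts.
\item Let $\Tc$ be the smallest set of charts which contains $g^0$, is closed under equivalence, and contains $h$ whenever $(f,g,h)$ is a linked triple of charts with $g\in\Tc$.
\item Let $\Kc$ be the commutative ring, not assumed to be unital, generated by the elements of $\Tc$ subject to the following relations: $f=f'$ for equivalent charts, and $h=f*g$ for each $*$-linked triple $(f,g,h)$ in $\Tc$.
\end{enumerate}
The choice in step (1) is possible by Example \ref{ex:standard}.
It amounts to choosing a basis of a rational subgroup and a field structure on that basis, subject to conditions expressed in terms of the datum.
An isomorphism of data carries any such choice to another one, and induces an isomorphism of the resulting rings.

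By Proposition \ref{prop:constants}(1), the chart $g^0$ is $\sigma$-standard for some $\sigma:I\to k$.

\begin{theorem}
\label{thm:recipe}
For any such $\sigma$, the set $\Tc$ consists of the $\sigma$-standard charts, and $f\mapsto\sigma\tilde f$ induces an isomorphism $\Kc\to K^i$.
Under it, $k$ corresponds to the set of elements having roots of all orders.
\end{theorem}
\begin{proof}
Every member of $\Tc$ is $\sigma$-standard by Proposition \ref{prop:constants}(2).
Conversely, $\Tc$ contains $f^y$, where $y=\sigma\tilde g^0$.
Given a coordinate $x$, take $t$ generic for $\{x,y,y-x\}$.
By Lemma \ref{lem:blowup}(1) and Example \ref{ex:standard}, the triples
\[ (f^t,\,f^y,\,f^{t+y})\qquad\text{and}\qquad(f^{x-y-t},\,f^{t+y},\,f^x) \]
are $+$-linked.
Hence $f^x\in\Tc$, which proves the first assertion.

By Proposition \ref{prop:incidence}, the map $f\mapsto\sigma\tilde f$ respects the defining relations, so it gives a homomorphism $\pi:\Kc\to K^i$.
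Write $\hat x$ for the image of $f^x$ in $\Kc$.
These elements generate $\Kc$, and $\pi(\hat x)=x$.
By Example \ref{ex:standard},
\begin{equation}
\label{eq:partial}
\widehat{x*y}=\hat x*\hat y\qquad\text{if $x,y,x*y$ are coordinates and $x,y$ are algebraically independent.}
\end{equation}
It suffices to extend $x\mapsto\hat x$ to a ring homomorphism $\theta:K^i\to\Kc$.
Such a $\theta$ is inverse to $\pi$, because the coordinates generate $K^i$: any $r\in K^i$ equals $(t+r)+(-t)$, with $t$ generic for $\{r\}$.

Suppose that $x_1+\dots+x_n=0$, where the $x_j$ are coordinates.
Put $s_j=x_1+\dots+x_j$, with $s_0=s_n=0$, and take $t$ generic for the set of all $x_j$ and $s_j$.
Then \eqref{eq:partial} gives $\widehat{t+s_j}=\widehat{t+s_{j-1}}+\hat x_j$.
Summing over $j$, we get $\hat x_1+\dots+\hat x_n=0$.
In particular $\widehat{-x}=-\hat x$.
It follows that $\theta(\sum x_j)=\sum\hat x_j$ is a well-defined additive map.

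It remains to check that $\theta(xy)=\hat x\hat y$ for arbitrary coordinates $x,y$.
Take $t$ generic for $\{x,y,xy\}$.
Then $t$, $t+y$, $xt$ and $x(t+y)$ are coordinates, each algebraically independent of $x$.
By additivity and \eqref{eq:partial},
\[ \theta(xy)=\widehat{x(t+y)}-\widehat{xt}=\hat x\,\bigl(\widehat{t+y}-\hat t\,\bigr)=\hat x\,\hat y. \]
The description of $k$ was noted in the introduction.
\end{proof}

\subsection{Isomorphisms}

Let $L|l$ also satisfy $\Char l\neq\ell$ and $\trdeg(L|l)\geq2$, and equip $\km_1(L)$ with a symbol relation.
An isomorphism $\Psi:K^i\to L^i$ induces a map $\Psi_*:\km_1(K)\to\km_1(L)$, which sends $A_x$ to $A_{\Psi x}$.

\begin{theorem}
\label{thm:isom}
Let $\phi:\km_1(K)\to\km_1(L)$ be an isomorphism from the datum of $K$ to the datum of $L$.
Then $\phi=\epsilon\cdot\Psi_*$ for some $\epsilon\in(\Z/\ell)^\times$ and some isomorphism $\Psi:K^i\to L^i$.
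Moreover, $\Psi$ is unique up to powers of Frobenius.
\end{theorem}
\begin{proof}
\noindent\emph{Existence:}
Apply the recipe to $K$, with $I=k$ and $g^0=f^y$ for some coordinate $y$, taking $\sigma$ to be the identity.
Apply it to $L$ with the same $I$ and the chart $\phi(g^0)$, which is $\sigma'$-standard for some $\sigma':k\to l$.
The map $\phi$ identifies the two resulting rings.
So Theorem \ref{thm:recipe} gives an isomorphism $\Psi:K^i\to L^i$ with
\[ \Psi(x)=\sigma'\,\widetilde{\phi(f^x)} \]
for every coordinate $x$.
The right side is a coordinate of $\spn{\phi(f^x)}=\phi(A_x)$.
Thus $\Psi_*^{-1}\circ\phi$ preserves every rational subgroup, and it is a scalar by Lemma \ref{lem:scalar}.

\vskip 5pt
\noindent\emph{Uniqueness:}
Let $\Psi$ be an automorphism of $K^i$ such that $\Psi_*$ is a scalar $\epsilon$.
We must show that $\Psi$ is a power of Frobenius.
For a coordinate $x$ we have $A_{\Psi x}=A_x$, so $\Psi x=\gamma(x)$ with $\gamma\in\Mc$, by Lemma \ref{lem:fiber}.
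Hence $[\gamma(x)-\Psi\alpha]=\epsilon\,[x-\alpha]$ in $\km_1(k(x))$ for all $\alpha\in k$.
Comparing the supports of the divisors modulo $\ell$ on $\Pbb^1$, we find
\[ \{\gamma^{-1}(\Psi\alpha),\ \gamma^{-1}(\infty)\}=\{\alpha,\infty\}\qquad\text{for all }\alpha\in k. \]
So $\gamma(\infty)=\infty$ and $\gamma|_k=\Psi|_k$.
In particular $\gamma$ fixes $0$, $1$ and $\infty$, so $\gamma(T)=T^q$.
The exponent $q$ is determined by $\Psi|_k$, so it does not depend on $x$.
As the coordinates generate $K^i$, we conclude that $\Psi(u)=u^q$ for all $u\in K^i$.
\end{proof}

\section{Proof of Theorem \ref{thm:milnor}}
\label{sec:proof-milnor}

Define $\xi\perp\eta$ to mean that $\{\xi,\eta\}=0$ in $\km_2(K)=\km_2(K^i)$.
Property (S) is the Steinberg relation.
For a divisorial valuation $v$, the tame symbol $\km_2(K^i)\to\km_1(\kappa(v))$ sends $\{\xi,\eta\}$ to $v(\xi)\cdot\bar\eta$ whenever $v(\eta)=0$ \cite[Proposition 7.1.4]{GS06}.
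This gives (R).

\vskip 5pt
\noindent\emph{Proof of (1):}
The product and the rational subgroups determine the datum.
Apply the recipe of \S\ref{subsec:recipe} and Theorem \ref{thm:recipe}.

\vskip 5pt
\noindent\emph{Proof of (2):}
Let $\phi$ represent an element of the target.
By Lemmas \ref{lem:fiber} and \ref{lem:blowup}, the field $K$ has more than one rational subgroup.
The same is then true of $L$, which forces $\trdeg(L|l)\geq2$.
Now $\phi$ is an isomorphism of data, and Theorem \ref{thm:isom} says that its class has exactly one preimage.
\qed

\section{Proof of Theorem \ref{thm:galois}}
\label{sec:proof-galois}

\subsection{The relation defined by commutators}

For any field $F$, define a relation on $\Hom(\Gc_F^a,\Z/\ell)=\Hc^1(G_F,\Z/\ell)$ as follows.
Put $\xi\perp\eta$ if there is a homomorphism $\mu:\Zf_F^0\to\Z/\ell$ such that
\begin{equation}
\label{eq:commutator}
\mu([s,t])=\xi(s)\eta(t)-\xi(t)\eta(s)\qquad\text{for all } s,t\in\Gc_F^a.
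\end{equation}
This relation is determined by the group $\Gc_F^c$.
It is preserved, in both directions, by the dual of any isomorphism compatible with $[\bullet,\bullet]$.
The next lemma is the classical link between cup products and the Heisenberg group.

\begin{lemma}
\label{lem:heisenberg}
If $\xi\cup\eta=0$ in $\Hc^2(G_F,\Z/\ell)$, then $\xi\perp\eta$.
\end{lemma}
\begin{proof}
There is a continuous function $c:G_F\to\Z/\ell$ with $c(st)=c(s)+c(t)+\xi(s)\eta(t)$.
Equivalently,
\[ s\longmapsto\begin{pmatrix}1&\xi(s)&c(s)\\0&1&\eta(s)\\0&0&1\end{pmatrix} \]
is a homomorphism to the group $U$ of upper unitriangular matrices over $\Z/\ell$.
This is an $\ell$-group with $U^{(3)}=1$, also when $\ell=2$.
So the homomorphism factors through $\Gc_F^c$, and the restriction of $c$ to $\Zf_F^0$ satisfies \eqref{eq:commutator}.
\end{proof}

Now let $K|k$ be as in Theorem \ref{thm:galois}.
Choose a primitive $\ell$-th root of unity.
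Kummer theory then identifies $\Hom(\Gc_K^a,\Z/\ell)$ with $V=\km_1(K)$, and the duals of the rational quotients with the rational subgroups.

\begin{lemma}
\label{lem:galois-symbol}
Under this identification, $\perp$ is a symbol relation.
\end{lemma}
\begin{proof}
The Galois groups depend only on $K^i$.
The cup product of the Kummer classes of $u$ and $1-u$ is zero \cite[Proposition 4.6.1]{GS06}, so (S) follows from Lemma \ref{lem:heisenberg}.

For (R), we may assume that $v$ comes from a prime divisor on a model of $K$.
The completion of $K$ at $v$ is a Laurent series field $\kappa((\varpi))$, with $\kappa^i=\kappa(v)$.
Since $\kappa$ contains all $\ell$-power roots of unity and $\Char\kappa\neq\ell$, the maximal pro-$\ell$ Galois group of this field is a direct product $\Z_\ell\times\Gc_\kappa$, whose first factor is the inertia group.
Let $s\in\Gc_K^a$ be the image of a generator of inertia, and let $t$ be the image of any element of $\Gc_\kappa$.
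Then $[s,t]$ is trivial.

Suppose that $\xi\perp\eta$, $v(\xi)\neq0$ and $v(\eta)=0$.
Then $\xi(s)\neq0$ and $\eta(s)=0$, so \eqref{eq:commutator} gives $\eta(t)=0$.
Thus the Kummer character of $\bar\eta$ vanishes on $\Gc_\kappa$, which means that $\bar\eta=0$.
\end{proof}

\subsection{Conclusion of the proof}

\noindent\emph{Proof of (1):}
We have just obtained the datum of $K$ from $\Gc_K^c$ and the rational quotients.
Apply the recipe of \S\ref{subsec:recipe} and Theorem \ref{thm:recipe}.

\vskip 5pt
\noindent\emph{Proof of (2):}
Suppose that some isomorphism $\Gc_L^a\to\Gc_K^a$ is compatible with $[\bullet,\bullet]$, and that $\Char l=\ell$.
Then $\Hc^2(G_L,\Z/\ell)=0$ by \cite[II.2.2, Proposition 3]{Ser02}.
By Lemma \ref{lem:heisenberg}, the relation $\perp$ holds for all pairs over $L$, and hence for all pairs over $K$.
This contradicts (R): take a generic pair $(v,t)$ from Lemma \ref{lem:blowup}, let $\eta=[t]$, and let $\xi$ be any class with $v(\xi)\neq0$.
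Therefore $\Char l\neq\ell$.

Let $\varphi$ represent an element of $\UIsom^c_{\rm rat}(\Gc_L^a,\Gc_K^a)$.
Its Kummer dual $\phi:\km_1(K)\to\km_1(L)$ matches the relations $\perp$ and the rational subgroups.
As in \S\ref{sec:proof-milnor}, this forces $\trdeg(L|l)\geq2$, so Lemma \ref{lem:galois-symbol} applies to $L$ as well.
The map on Galois groups induced by a field isomorphism $\Psi$ is dual to $\Psi_*$, up to a scalar coming from the chosen roots of unity.
Theorem \ref{thm:isom} therefore says that the class of $\varphi$ has exactly one preimage in $\Isom^i_F(K,L)$.

Finally, an isomorphism $\Gc_L^c\to\Gc_K^c$ induces an isomorphism $\Gc_L^a\to\Gc_K^a$ compatible with $[\bullet,\bullet]$.
Conversely, an isomorphism $K^i\to L^i$ induces an isomorphism $\Gc_L^c\to\Gc_K^c$ matching the rational quotients.
This gives the last assertion.
\qed

\end{document}
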